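\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Vect}{Vec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Cell Systems for $\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))}$ Module Categories without Unitarity}
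\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Copeland and Edie-Michell classified the pivotal module categories over $\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))^\omega}$ by a cubic system of equations on a graph, under the assumption $q=e^{\pi i/(N+k)}$. We remove the unitarity and pivotality hypotheses. For every complex $q$ with $[N]_q!\neq 0$, root of unity or not, we give a cubic system whose solutions classify all semisimple module categories. At roots of unity the classification holds in every characteristic.

The antisymmetriser relation of degree $\binom N2$, previously needed in the non-unitary setting, turns out to be redundant at roots of unity. This follows from a Frobenius--Perron growth estimate. For general graphs in characteristic zero we replace it by $N-1$ cubic trace identities. We also give a presentation of degree four for the twisted category of tilting modules over any algebraically closed field.
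\end{abstract}

\maketitle

\section{Introduction}

The semisimplified representation categories of quantum groups are a basic source of fusion categories. Their module categories are often called \emph{quantum subgroups}. Such a module category can be recorded by a graph, which describes the action of the vector representation, together with scalars attached to loops in the graph. The scalars must satisfy polynomial equations, and the description is useful when these equations are small.

For $\mathfrak{sl}_2$ the equations were found by Etingof and Ostrik \cite{EO}, for every complex $q\neq\pm i$. For $\mathfrak{sl}_3$ in the unitary setting they are Ocneanu's cell equations, see \cite{EP}. For general $N$, Copeland and Edie-Michell \cite[Theorem 1.1]{CE} introduced a cubic system, the \emph{KW cell system}. They proved that for $q=e^{\pi i/(N+k)}$ its solutions classify the pivotal module categories over $\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))^\omega}$ with a given finite graph. Their method is the graph planar algebra embedding theorem of \cite{EH}, which has since been applied in type $G_2$ \cite{Hill}.

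The proof in \cite{CE} depends on a positive definite inner product, and the equations involve complex conjugation. Positivity is what kills the negligible morphisms. It also forces the antisymmetriser on $N$ strands to factor through the unit object. For other roots of unity, \cite[Remark 5.1]{CE} adds this last relation to the system. It has degree $\binom N2$, and is reported there to take weeks to check on a computer. Generic $q$ and positive characteristic are not treated.

In this paper we show that positivity is not needed. Throughout, $\kk$ is an algebraically closed field, $N\geq2$, $q\in\kk^\times$, and $\omega\in\kk$ satisfies $\omega^N=1$. Put $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$, and let $\ell$ be the least $n\geq1$ with $[n]=0$, or $\ell=\infty$ if there is none. Our only standing assumption is
\[ \ell>N,\qquad\text{that is,}\qquad [N]!\neq0. \]
We write $\cT^\omega$ for the $\omega$-twisted category of tilting modules of $U_q(\mathfrak{sl}_N)$, and $\cC^\omega=\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))^\omega}$ for its semisimplification. The two agree when $\ell=\infty$. Define the real number
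\[ d=\frac{\sin(N\pi/\ell)}{\sin(\pi/\ell)}\quad\text{if }\ell<\infty,\qquad d=N\quad\text{if }\ell=\infty. \]

An \emph{algebraic cell system} on a graph is a solution to the six families of equations in Definition~\ref{defn:cell}. These have degree at most three. They involve neither complex conjugation nor an eigenvector of the graph.

\begin{thm}\label{thm:main}
Let $\kk$ have any characteristic, and let $\Gamma$ be a finite strongly connected graph of norm $d$. Then there is a bijection between the equivalence classes of
\begin{enumerate}
\item semisimple $\cC^\omega$-modules with fusion graph $\Gamma$, and
\item algebraic cell systems on $\Gamma$.
\end{enumerate}
If $\ell<\infty$, the fusion graph of every indecomposable semisimple $\cC^\omega$-module is of this kind.
\end{thm}

When $\ell=\infty$ other graphs occur, including infinite ones. On such graphs the six families do not suffice (Example~\ref{ex:fail}). Our second theorem covers all graphs, without introducing further unknowns.

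\begin{thm}\label{thm:all}
Let $\Gamma$ be any locally finite graph. Then there is a bijection between the equivalence classes of
\begin{enumerate}
\item semisimple $\cT^\omega$-modules with fusion graph $\Gamma$, and
\item algebraic cell systems on $\Gamma$ which satisfy the quartic equations \textup{(Q)} of Definition~\ref{defn:Q}.
\end{enumerate}
If $\kk$ has characteristic zero, then \textup{(Q)} can be replaced by the cubic equations \textup{(T)} of Definition~\ref{defn:T}. These consist of $N-1$ scalar equations for each ordered pair of parallel edges.
\end{thm}

Together the two theorems classify all semisimple $\cC^\omega$-modules by a cubic system, for every $q$ in characteristic zero and for every root of unity in positive characteristic. The latter range includes the Verlinde categories $\operatorname{Ver}_p(SL_N)$ with $p>N$. The one remaining case is positive characteristic with $q$ not a root of unity. There, on graphs outside Theorem~\ref{thm:main}, our system has degree four, and we do not know whether degree three is possible.

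Our results also apply directly to the equations of \cite{CE}. At any root of unity, a solution of those equations gives a module category even if the Hermitian condition, the normalisation and the relation of degree $\binom N2$ are all omitted, provided the cells on $N$-loops are not all zero (Corollary~\ref{cor:CE}).

\begin{remark}
At complex roots of unity, the module categories themselves can be reached from the unitary case by Galois conjugation \cite[Section 2.4]{CE}, and in the unitary case they are automatically pivotal \cite{Sch}. What Theorem~\ref{thm:main} adds there is that \emph{every} solution of a cubic algebraic system gives a module category. That reduction is not available for generic $q$ or in positive characteristic.
\end{remark}

We build on several earlier ideas. The generators are those of Kazhdan and Wenzl \cite{KW} and \cite{CE}, and the implication (1)$\Rightarrow$(3) of Theorem~\ref{thm:pres} is a form of their presentation; see also \cite{Pin}. Presentations which use all the exterior powers as generating objects are given in \cite{CKM}, and over any field in \cite{Bru}. Graphs with one vertex lead to Gurevich's Hecke symmetries \cite{Gur}. The recursion behind (T) is a version, for paths, of the quantum Newton identities of \cite{GPS,IOP}. Our use of the Markov trace follows \cite{Wen}.

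The strategy is as follows. An algebraic cell system contains a Hecke operator $U$ and maps $B\colon\one\to X^{\otimes N}$ and $B'\colon X^{\otimes N}\to\one$. The issue is whether the idempotent $BB'$ is the whole antisymmetriser. In Section~\ref{sec:pres} we write a candidate for each antisymmetriser as a quadratic expression in $B$ and $B'$. The equations (Q) force the candidates to be correct. In Section~\ref{sec:cells} we see that in characteristic zero it is enough to compare their ordinary traces. In Section~\ref{sec:growth} we show that a graph of norm $d$ has too few paths to carry any unwanted idempotent. That argument counts ranks, so it works in every characteristic. Section~\ref{sec:examples} contains consequences and an example.

\section{Preliminaries}\label{sec:prelims}

Our reference for tensor categories is \cite{EGNO}. All functors are $\kk$-linear, monoidal functors are strong, and we suppress associators. We abbreviate $X^{\otimes n}$ to $X^n$ and write $1_n$ for its identity. Put
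\[ \eps=(-1)^{N-1}\omega,\qquad \qbin{N}{j}=\frac{[N]!}{[j]!\,[N-j]!}, \]
and note that $\eps^N=1$.

\subsection{Hecke Algebras}
The Hecke algebra $H_n$ has generators $U_1,\dots,U_{n-1}$ and relations
\[ U_i^2=[2]U_i,\qquad U_iU_{i+1}U_i-U_i=U_{i+1}U_iU_{i+1}-U_{i+1},\qquad U_iU_j=U_jU_i\quad(|i-j|>1). \]
The elements $T_i=U_i-q^{-1}$ are invertible and satisfy the braid relations. We regard $H_n$ as the subalgebra $H_n\otimes 1_1$ of $H_{n+1}$.

Let $x_j=\sum_{w\in S_j}q^{l(w)}T_w$ and $c_j=\sum_{w\in S_j}q^{2l(w)}=q^{\binom j2}[j]!$. For $j\leq N$ the \emph{antisymmetriser} $a_j=x_j/c_j$ is an idempotent, and $U_ia_j=a_jU_i=[2]a_j$ for $i<j$. Decomposing $S_{j+1}$ into cosets of $S_j$ gives the standard identity $x_{j+1}=q^jx_j([j]U_j-[j-1])a_j$. Hence
\begin{equation}\label{eq:rec}
[j+1]\,a_{j+1}=a_j\big([j]U_j-[j-1]\big)a_j\qquad(1\leq j<N),
\end{equation}
and the element
\begin{equation}\label{eq:y}
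y=a_N\big([N]U_N-[N-1]\big)a_N\in H_{N+1}
\end{equation}
is a non-zero multiple of $x_{N+1}$. This remains true when $[N+1]=0$.

\subsection{Tilting Modules}
We use Lusztig's form of $U_q(\mathfrak{sl}_N)$ over $\kk$, and modules graded by the weight lattice. Let $V$ be the vector representation, with basis $v_1,\dots,v_N$. Let $U_V\in\End(V^2)$ kill each $v_i\otimes v_i$, and for $i<j$ let
\[ U_V(v_i\otimes v_j)=q^{-1}v_i\otimes v_j-v_j\otimes v_i,\qquad U_V(v_j\otimes v_i)=q\,v_j\otimes v_i-v_i\otimes v_j. \]
This defines an action of $H_n$ on $V^n$. We need quantum Schur--Weyl duality over an arbitrary field.

\begin{thm}[{\cite{DPS}, \cite[Theorem 4]{Har}}]\label{thm:SW}
The map $H_n\to\End_{U_q(\mathfrak{sl}_N)}(V^n)$ is surjective. Its kernel is zero for $n\leq N$, and is the ideal generated by $x_{N+1}$ for $n>N$.
\end{thm}

As $\ell>N$, the exterior powers of $V$ are summands of tensor powers. So the category of tilting modules is the Cauchy completion of its full subcategory on the objects $V^n$. A non-zero map $g\colon V^m\to V^n$ exists only if $\deg g=(n-m)/N$ is an integer. For $f$ with source $V^r$ we define
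\[ f\otimes_\omega g=\omega^{r\deg g}\,f\otimes g. \]
This is again a strict monoidal structure, and $\cT^\omega$ is its Cauchy completion. It is a strict model for the associator twist of \cite{KW}. Conventions in the literature differ by $\omega\leftrightarrow\omega^{-1}$.

The category $\cT^1$ is spherical, with $\dim V=[N]$. Its negligible morphisms form a tensor ideal of every $\cT^\omega$, and the quotient is $\cC^\omega$. We use the following standard facts \cite{And92,AP,And18}.

\begin{lem}\label{lem:fusion}
If $\ell=\infty$, then $\cT^\omega=\cC^\omega$ is semisimple, with the fusion rules of $SL_N(\mathbb C)$. If $\ell<\infty$, then $\cC^\omega$ is a fusion category. The fusion graph of $V$ is then the one for $\mathfrak{sl}_N$ at level $\ell-N$, and $\operatorname{FPdim}V=d$. A morphism is negligible if and only if it factors through a sum of indecomposable tilting modules of quantum dimension zero.
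\end{lem}

Let us recall why the characteristic plays no role here. By the linkage principle, which holds over any field \cite{And03}, the Weyl modules with highest weight $\mu$ satisfying $\mu_1-\mu_N\leq\ell-N+1$ are simple and tilting. By Weyl's formula, their quantum dimension vanishes exactly in the case of equality. If the inequality is strict, tensoring with $V$ gives a sum of modules from the same list, by Pieri's rule. Since $V$ generates, the non-negligible indecomposables are exactly the simple modules with $\mu_1-\mu_N\leq \ell-N$, and the lemma follows.

\begin{lem}\label{lem:um}
Let $u_m=\dim\Hom_{\cC^\omega}(\one,V^{Nm})$. Then $u_m^{1/m}\to d^N$ as $m\to\infty$.
\end{lem}
\begin{proof}
If $\ell<\infty$, then $u_m$ counts the closed paths of length $Nm$ at the vertex $\one$ in the fusion graph of $V$. This graph is strongly connected, with period $N$ and norm $d$, so the Frobenius--Perron theorem applies. If $\ell=\infty$, then $u_m$ is the number of standard tableaux of shape $(m^N)$. By the hook length formula this is $N^{Nm}$, up to a factor bounded above and below by powers of $m$.
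\end{proof}

For a sequence $\alpha$ of distinct indices, let $v_\alpha$ be the corresponding pure tensor and $\inv\alpha$ the number of inversions. The matrix entry of $a_j$ between $v_\alpha$ and $v_\beta$ is $c_j^{-1}(-q)^{\inv\alpha+\inv\beta}$ when $\alpha$ and $\beta$ are orderings of the same set. All other entries vanish. Define module maps $B_V\colon\one\to V^N$ and $B_V'\colon V^N\to\one$ by
\[ B_V=\sum_\alpha(-q)^{\inv\alpha}v_\alpha,\qquad B_V'=c_N^{-1}B_V^{\mathsf T}, \]
where $\alpha$ runs over the orderings of $\{1,\dots,N\}$. Then $B_V'B_V=1$ and $B_VB_V'=a_N$.

\begin{lem}\label{lem:std}
In $\cT^\omega$ we have
\[ (B_V'\otimes1_j)(1_j\otimes B_V)=\eps^j\qbin{N}{j}^{-1}a_j\qquad(1\leq j\leq N). \]
Moreover, $P=a_N\otimes1_1$ and $P'=1_1\otimes a_N$ satisfy $P'PP'=[N]^{-2}P'$ on $V^{N+1}$.
\end{lem}
\begin{proof}
The left hand side has non-zero entries only between orderings $\alpha,\beta$ of the same $j$-element set. Let $\tau$ run over the orderings of its complement. Then $\inv(\alpha\tau)+\inv(\tau\beta)=\inv\alpha+\inv\beta+2\inv\tau+j(N-j)$. So the left hand side is
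\[ \omega^j(-q)^{j(N-j)}\frac{c_jc_{N-j}}{c_N}\,a_j=\eps^j\qbin Nj^{-1}a_j. \]
For the second claim we may take $\omega=1$. The case $j=1$ and its transpose show that $(B_V'\otimes1_1)(1_1\otimes B_V)$ and $(1_1\otimes B_V')(B_V\otimes1_1)$ both equal $(-1)^{N-1}/[N]$. Now substitute $a_N=B_VB_V'$ in $P'PP'$.
\end{proof}

\subsection{Module Categories and Graphs}\label{subsec:graphs}
Graphs are directed, and may have loops and multiple edges. They are \emph{locally finite}: finitely many edges enter or leave each vertex. We write $I$ for the vertex set of $\Gamma$, and $s,t$ for source and target. The adjacency matrix is also denoted by $\Gamma$. The \emph{norm} of a finite strongly connected graph is its Frobenius--Perron eigenvalue.

Let $M_I(\Vect)$ be the monoidal category of $I\times I$ matrices of finite-dimensional vector spaces, with finitely many non-zero entries in each row and column. A semisimple module category with simple objects indexed by $I$ is the same as a monoidal functor to $M_I(\Vect)$. An equivalence of modules amounts to a bijection of index sets together with a monoidal natural isomorphism (see \cite[Section 7.1]{EGNO} and \cite[Section 2.4]{EO}). The \emph{fusion graph} of a module has $\dim\Hom(a,V\otimes b)$ edges from $a$ to $b$.

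A graph $\Gamma$ determines an object $X$ of $M_I(\Vect)$, where $X_{ab}$ has the edges from $a$ to $b$ as a basis. Then $X^n$ has the paths of length $n$ as a basis. A morphism $f\colon X^m\to X^n$ is a matrix $f(p,p')$, where $p$ has length $n$, $p'$ has length $m$, and the two paths are \emph{parallel}, meaning that they have the same source and the same target.

\section{A Presentation of Degree Four}\label{sec:pres}

In this section $\cD$ is any additive, idempotent complete, $\kk$-linear monoidal category. We assume no duals or pivotal structure.

\begin{defn}\label{defn:datum}
A \emph{KW datum} in $\cD$ is an object $X$ with morphisms $U\in\End(X^2)$, $B\colon\one\to X^N$ and $B'\colon X^N\to\one$ such that
\begin{align*}
\text{(Hecke)}&:\quad U^2=[2]U,\\
\text{(R3)}&:\quad U_1U_2U_1-U_1=U_2U_1U_2-U_2,\\
\text{(BA)}&:\quad U_iB=[2]B\quad\text{and}\quad B'U_i=[2]B'\qquad(1\leq i<N),\\
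\text{(N)}&:\quad B'B=1_0,\\
\text{(Z)}&:\quad (B'\otimes1_1)(1_1\otimes B)=\frac{\eps}{[N]}\,1_1,\\
\text{(M)}&:\quad (B'\otimes1_1)\,U_N\,(B\otimes1_1)=\frac{[N-1]}{[N]}\,1_1.
\end{align*}
Here $U_i$ is $U$ acting on the factors $i$ and $i+1$. The datum is \emph{complete} if $BB'=a_N$.
\end{defn}

The first two relations give homomorphisms $\rho\colon H_n\to\End(X^n)$, which we usually suppress. By (BA), any antisymmetriser on consecutive strands is absorbed by $B$ and by $B'$. With (N), this shows that $a_N-BB'$ is an idempotent. Completeness is the relation called (Anti-Sym 1) in \cite{CE}.

The \emph{standard datum} $(V,U_V,B_V,B_V')$ is a complete KW datum in $\cT^\omega$. Indeed (Z) is the case $j=1$ of Lemma~\ref{lem:std}, and (M) holds because $y$ acts as zero on $V^{N+1}$.

For any KW datum and $1\leq j\leq N$, define
\begin{equation}\label{eq:A}
A_j=\eps^{-j}\qbin Nj\,(B'\otimes1_j)(1_j\otimes B)\in\End(X^j).
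\end{equation}
This is quadratic in the generators for every $j$. We have $A_1=1_1$ by (Z), and $A_N=BB'$ by the interchange law. For the standard datum, $A_j=a_j$.

\begin{defn}\label{defn:Q}
For $1\leq j<N$ put $R_j=[j+1]A_{j+1}-(A_j\otimes1_1)\big([j]U_j-[j-1]\big)\in\End(X^{j+1})$. The equations (Q) are
\[ \text{(Q)}:\quad (1_{N-j}\otimes R_j)(B\otimes1_1)=0\qquad(1\leq j<N). \]
They have degree four, and lie in $\Hom(X,X^{N+1})$.
\end{defn}

\begin{thm}\label{thm:pres}
For a KW datum in $\cD$ the following are equivalent:
\begin{enumerate}
\item it is complete,
\item it satisfies \textup{(Q)},
\item it is the image of the standard datum under a monoidal functor $\cT^\omega\to\cD$.
\end{enumerate}
Evaluation on the standard datum gives a bijection between the isomorphism classes of monoidal functors $\cT^\omega\to\cD$ and of complete KW data in $\cD$.
\end{thm}
\begin{proof}
(3)$\Rightarrow$(2). Here $A_j=a_j$ for all $j$, so $R_j(a_j\otimes1_1)=0$ by \eqref{eq:rec}. As $B=(1_{N-j}\otimes a_j)B$, we get (Q).

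(2)$\Rightarrow$(1). Tensor the $j$-th equation of (Q) on the left with $1_j$, and compose with $B'\otimes1_{j+1}$. By the interchange law the result is
\[ R_j\,(B'\otimes1_{j+1})(1_j\otimes B\otimes1_1)=0, \]
so $R_j(A_j\otimes1_1)=0$. Suppose that $A_j=a_j$. Since $B'$ absorbs $a_j$, we have $A_{j+1}(a_j\otimes1_1)=A_{j+1}$. Therefore
\[ [j+1]A_{j+1}=a_j\big([j]U_j-[j-1]\big)a_j=[j+1]a_{j+1}. \]
By induction from $A_1=a_1$, we get $BB'=A_N=a_N$.

(1)$\Rightarrow$(3). Let $\cP$ be the strict $\kk$-linear monoidal category freely generated by a complete KW datum. We show that the functor $\cP\to\cT^\omega$ given by the standard datum is fully faithful. Then $\cT^\omega$ is the Cauchy completion of $\cP$, which gives both (3) and the final statement.

In $\cP$, substituting $a_N=BB'$ in \eqref{eq:y} and applying (M) and (N) gives $y=0$. By Theorem~\ref{thm:SW}, any element of $H_n$ which vanishes on $V^n$ also vanishes in $\cP$. In particular $P'PP'=[N]^{-2}P'$ holds in $\cP$. From (Z) we get
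\[ P(1_1\otimes B)=\frac{\eps}{[N]}\,B\otimes1_1,\qquad (B'\otimes1_1)P'=\frac{\eps}{[N]}\,1_1\otimes B'. \]
Hence
\[ 1_1\otimes B=[N]^2P'P(1_1\otimes B)=\eps[N]\,P'(B\otimes1_1),\qquad 1_1\otimes B'=\eps^{-1}[N]\,(B'\otimes1_1)P'. \]
So every $B$ and $B'$ in a diagram can be moved to the far left, at the cost of Hecke algebra elements. Write $\iota=B\otimes1_n$ and $\pi=B'\otimes1_n$, for any $n$. For $h\in H_n$ we have
\[ \pi\iota=1,\qquad\iota\pi=a_N\otimes1_n,\qquad\iota h=(1_N\otimes h)\iota,\qquad h\pi=\pi(1_N\otimes h). \]
These rules bring every composite of Hecke elements, $\iota$'s and $\pi$'s to the form $\pi^sh\iota^r$. They also allow us to increase $r$ and $s$ together. So every morphism $f$ of $\cP$ has this form.

For such an $f$, the morphism $\iota^sf\pi^r$ lies in the image of a Hecke algebra. If $f$ vanishes in $\cT^\omega$, then so does $\iota^sf\pi^r$, which is therefore zero in $\cP$. Then $f=\pi^s(\iota^sf\pi^r)\iota^r=0$. This proves faithfulness.

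For fullness, let $g\colon V^m\to V^n$ be non-zero, and choose $r,s\geq0$ with $m+rN=n+sN$. By Theorem~\ref{thm:SW}, $\iota^sg\pi^r$ is the image of a Hecke element $h$. Then $g$ is the image of $\pi^sh\iota^r$.
\end{proof}

\section{Algebraic Cell Systems}\label{sec:cells}

We now take $\cD=M_I(\Vect)$, and let $X$ be the object determined by $\Gamma$.

\begin{defn}\label{defn:cell}
An \emph{algebraic cell system} on $\Gamma$ is a KW datum with underlying object $X$. Explicitly, it consists of a scalar $U(p,p')$ for each pair of parallel paths of length two, and scalars $B(p)$ and $B'(p)$ for each closed path of length $N$. These must satisfy the matrix equations (Hecke), (R3) and (BA), together with
\begin{align*}
\text{(N)}&:\quad\sum_{p\,:\,s(p)=a}B'(p)B(p)=1,\\
\text{(Z)}&:\quad\sum_rB'(e'r)B(re)=\frac{\eps}{[N]}\,\delta_{e,e'},\\
\text{(M)}&:\quad\sum_{r,f,f'}B'(rf)\,U(fe,f'e')\,B(rf')=\frac{[N-1]}{[N]}\,\delta_{e,e'},
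\end{align*}
for all vertices $a$ and all parallel edges $e,e'$. The sums run over the paths $r$ of length $N-1$ and the edges $f,f'$ for which the terms are defined.

Two cell systems are \emph{equivalent} if one is carried to the other by a permutation $\sigma$ of $I$ together with linear isomorphisms $X_{ab}\to X_{\sigma(a)\sigma(b)}$.
\end{defn}

The category $M_I(\Vect)$ has an operation which is not available in a general monoidal category. This is the ordinary, unweighted, partial trace over the first strand:
\[ \Tr\colon\End(X^{n+1})\to\End(X^n),\qquad\Tr(f)(p,p')=\sum_{e\,:\,t(e)=s(p)}f(ep,ep'). \]
Its iterate $\Tr^j$ traces out the first $j$ strands, and is cyclic with respect to $\End(X^j)\otimes 1_n$.

\begin{defn}\label{defn:T}
Put $t_j=\Tr^{j-1}(A_j)\in\End(X)$. The equations (T) are
\[ \text{(T)}:\quad[j+1]\,t_{j+1}=\Tr\Big(\big([j]U-[j-1]\big)(t_j\otimes1_1)\Big)\qquad(1\leq j<N). \]
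Each $t_j$ is quadratic in $B$ and $B'$, so these are cubic equations in $\End(X)$.
\end{defn}

\begin{lem}\label{lem:T}
A complete algebraic cell system satisfies \textup{(T)}. In characteristic zero, an algebraic cell system which satisfies \textup{(T)} is complete.
\end{lem}
\begin{proof}
Put $f_j=\Tr^{j-1}(a_j)$. Apply $\Tr^j$ to \eqref{eq:rec}. By cyclicity we may remove the left hand copy of $a_j$. The operator $U_j$ does not involve the first $j-1$ strands, so
\[ [j+1]f_{j+1}=\Tr^j\Big(\big([j]U_j-[j-1]\big)(a_j\otimes1_1)\Big)=\Tr\Big(\big([j]U-[j-1]\big)(f_j\otimes1_1)\Big). \]
Thus the $f_j$ satisfy the recursion (T) in every cell system. If the system is complete, then $A_j=a_j$ by Theorem~\ref{thm:pres} and Lemma~\ref{lem:std}. So $t_j=f_j$, and (T) holds.

Conversely, assume (T). As $t_1=1_1=f_1$, induction gives $t_N=f_N$. Hence $\Tr^N(a_N-BB')=0$. This says that for each vertex $b$, the idempotent $a_N-BB'$ has trace zero on the span of the length $N$ paths ending at $b$. That space is finite-dimensional, so in characteristic zero the idempotent vanishes on it.
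\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Subsection~\ref{subsec:graphs}, a semisimple $\cT^\omega$-module with fusion graph $\Gamma$ is a monoidal functor $\cT^\omega\to M_I(\Vect)$ sending $V$ to an object isomorphic to $X$. By Theorem~\ref{thm:pres}, such functors correspond to complete algebraic cell systems. Monoidal isomorphisms and relabellings of $I$ correspond to the equivalences of Definition~\ref{defn:cell}. Finally, completeness is equivalent to (Q) by Theorem~\ref{thm:pres}, and in characteristic zero to (T) by Lemma~\ref{lem:T}.
\end{proof}

\section{Graphs of Norm $d$}\label{sec:growth}

In this section we prove Theorem~\ref{thm:main}. The key step concerns the Hecke operator alone. Let $J_n$ be the kernel of the surjection $H_n\to\End_{\cC^\omega}(V^n)$. It does not depend on $\omega$.

\begin{defn}
Suppose $U\in\End(X^2)$ satisfies (Hecke) and (R3). A \emph{Markov expectation} for $U$ is a family of linear maps $E\colon\End(X^{n+1})\to\End(X^n)$, $n\geq0$, such that
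\[ E(1_{n+1})=1_n,\qquad E\big((1_1\otimes g)f(1_1\otimes g')\big)=gE(f)g',\qquad E(U_1)=\frac{[N-1]}{[N]}\,1_n\quad(n\geq 1). \]
\end{defn}

By (N) and (M), every KW datum has the Markov expectation
\begin{equation}\label{eq:E}
E(f)=(B'\otimes1_n)(1_{N-1}\otimes f)(B\otimes1_n).
\end{equation}
Another example is the left quantum partial trace in $\cT^1$, divided by $[N]$. Here the last condition holds because $V$ is simple and $U_V$ has quantum trace $[N][N-1]$.

\begin{lem}\label{lem:ker}
If $X\neq0$ and $U$ has a Markov expectation, then the kernel of $\rho\colon H_n\to\End(X^n)$ is contained in $J_n$.
\end{lem}
\begin{proof}
We have $H_{n+1}=H'+H'U_1H'$, where $H'=1_1\otimes H_n$. So for each $h\in H_n$, the axioms express $E^n(\rho(h))$ as a scalar multiple of $1_0$, and the scalar is the same for all triples $(X,U,E)$. Taking $X=V$, we see that it is $[N]^{-n}$ times the quantum trace of $h$ on $V^n$. If $\rho(h)=0$, then $hh'$ has quantum trace zero for all $h'\in H_n$. By Theorem~\ref{thm:SW}, $h$ is negligible on $V^n$.
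\end{proof}

Now let $\Gamma$ be finite and strongly connected of norm $d$. Choose a positive real vector $\lambda$ with $\Gamma\lambda=d\lambda$. For an idempotent $p\in H_n$, let $\Gamma_p$ be the integer matrix whose $(a,b)$ entry is the rank of $\rho(p)$ on the paths from $a$ to $b$.

\begin{thm}\label{thm:growth}
Suppose $U\in\End(X^2)$ satisfies \textup{(Hecke)} and \textup{(R3)}, and has a Markov expectation. Then
\begin{enumerate}
\item $\rho(p)=0$ for every idempotent $p\in J_n$, and
\item $\Gamma_{a_N}\lambda=\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
The matrix $\Gamma_p$ is additive on orthogonal idempotents and invariant under conjugation, and $\Gamma_{p\otimes p'}=\Gamma_p\Gamma_{p'}$. The element $T_1\cdots T_n$ conjugates $p\otimes1_1$ to $1_1\otimes p$, so $\Gamma_p$ commutes with $\Gamma$. The $d$-eigenspace of $\Gamma$ is spanned by $\lambda$. Hence
\[ \Gamma_p\lambda=\chi(p)\lambda \]
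for a real number $\chi(p)\geq0$. The function $\chi$ is additive, multiplicative and conjugation invariant, and $\chi(1_n)=d^n$.

If $\rho(p)\neq0$, then $\chi(p)>0$, so every row of $\Gamma_p$ is non-zero. Looking at a row where $\lambda$ is smallest, we get $\chi(p)\geq1$. By Lemma~\ref{lem:ker},
\begin{equation}\label{eq:gap}
\chi(p)\geq1\qquad\text{for every idempotent }p\in H_n\setminus J_n.
\end{equation}

We use two standard properties of finite-dimensional algebras. A primitive idempotent of $H_n$ either lies in $J_n$, or projects onto a simple summand of $V^n$ in $\cC^\omega$. Two primitive idempotents which project onto isomorphic simple summands are conjugate.

(1) Let $p\in J_n$ be an idempotent. Then $(1_n-p)^{\otimes Nm}$ maps to the identity of $V^{Nnm}$ in $\cC^\omega$. Write it as a sum of orthogonal primitive idempotents. At least $u_{nm}$ of them lie outside $J_{Nnm}$, so \eqref{eq:gap} gives
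\[ \big(d^n-\chi(p)\big)^{Nm}\geq u_{nm}. \]
Take $Nm$-th roots and let $m\to\infty$. Lemma~\ref{lem:um} gives $d^n-\chi(p)\geq d^n$. So $\chi(p)=0$, and $\rho(p)=0$.

(2) In $\cC^\omega$ the idempotent $a_N^{\otimes m}$ projects onto a copy of $\one$. So it is the sum of a primitive idempotent $p_m$, which projects onto this copy, and an orthogonal idempotent in $J_{Nm}$. By (1) we have $\chi(p_m)=\chi(a_N)^m$. A decomposition of $1_{Nm}$ into orthogonal primitive idempotents contains $u_m$ conjugates of $p_m$. Therefore
\[ u_m\,\chi(a_N)^m\leq d^{Nm}. \]
Lemma~\ref{lem:um} now gives $\chi(a_N)\leq1$, and \eqref{eq:gap} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(U,B,B')$ be an algebraic cell system on $\Gamma$. Theorem~\ref{thm:growth} applies, with the expectation \eqref{eq:E}. By (N), the rank matrix of $BB'$ is the identity matrix. So the rank matrix of the idempotent $a_N-BB'$ is $\Gamma_{a_N}-\mathrm{Id}$. This is a non-negative matrix which kills the positive vector $\lambda$, and so it is zero. Hence the cell system is complete, and Theorem~\ref{thm:pres} gives a monoidal functor $F\colon\cT^\omega\to M_I(\Vect)$.

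We claim that $F$ factors through $\cC^\omega$. There is nothing to prove if $\ell=\infty$. Otherwise, an indecomposable tilting module of dimension zero is the image of a negligible idempotent of some $V^n$. This idempotent lifts to an idempotent of $H_n$, which lies in $J_n$. By Theorem~\ref{thm:growth}(1), $F$ kills the module. By Lemma~\ref{lem:fusion}, $F$ kills every negligible morphism.

Thus every algebraic cell system on $\Gamma$ is complete, and the $\cT^\omega$-modules with fusion graph $\Gamma$ are exactly the $\cC^\omega$-modules with this graph. The bijection now follows from Theorem~\ref{thm:all}.

Finally let $\ell<\infty$. An indecomposable semisimple module over the fusion category $\cC^\omega$ has finitely many simple objects. Its fusion graph is strongly connected, because every simple object of $\cC^\omega$ is a summand of a power of $V$. The norm of the graph is $\operatorname{FPdim}V=d$, by \cite[Section 3.4]{EGNO}.
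\end{proof}

\section{Consequences and Examples}\label{sec:examples}

\subsection{The KW Cell Equations}
We return to the equations of \cite[Definition 5.2]{CE}, which use weights on the vertices. Let $\nu\in(\kk^\times)^I$ satisfy $\Gamma\nu=\Gamma^{\mathsf T}\nu=[N]\nu$, and define weighted partial traces by
\[ \tr_L(f)(p,p')=\sum_e\frac{\nu_{s(e)}}{\nu_{t(e)}}f(ep,ep'),\qquad\tr_R(f)(p,p')=\sum_e\frac{\nu_{t(e)}}{\nu_{s(e)}}f(pe,p'e). \]
Up to the convention for $\omega$, the two equations of \cite{CE} which involve $\nu$ are
\[ \text{(R1)}:\quad\tr_L(U)=\tr_R(U)=[N-1]\,1_1,\qquad\qquad\text{(RI)}:\quad B(re)=\eps\,\frac{\nu_{s(e)}}{\nu_{t(e)}}\,B(er). \]
Here $er$ is a closed path of length $N$ with first edge $e$.

\begin{cor}\label{cor:CE}
Let $\Gamma$ be finite and strongly connected of norm $d$. Suppose $U$ satisfies \textup{(R1)}, \textup{(R3)} and \textup{(Hecke)}. Let $B$ be any non-zero solution of the linear equations \textup{(RI)} and $U_1B=[2]B$. Then there is a unique $B'$ such that $(U,B,B')$ is a complete algebraic cell system. In particular, $(U,B)$ defines a $\cC^\omega$-module with fusion graph $\Gamma$.
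\end{cor}
\begin{proof}
By (R1), the map $[N]^{-1}\tr_L$ is a Markov expectation. So $\Gamma_{a_N}\lambda=\lambda$ by Theorem~\ref{thm:growth}. By (RI), the equation $U_iB=[2]B$ implies $U_{i+1}B=[2]B$ for $i\leq N-2$. Hence $a_NB=B$.

Let $B_a$ be the restriction of $B$ to the closed paths at $a$, and suppose $B_a\neq0$. Then the $(a,a)$ entry of $\Gamma_{a_N}$ is positive. As $\Gamma_{a_N}\lambda=\lambda$, this entry is $1$ and the rest of row $a$ vanishes. So on the paths starting at $a$ we have $a_N=B_aB_a'$, for a unique functional $B_a'$ supported on closed paths.

From \eqref{eq:rec}, \eqref{eq:y}, (R1) and the identity $[j][N-1]-[j-1][N]=[N-j]$, we obtain
\[ \tr_R(a_{j+1})=\frac{[N-j]}{[j+1]}\,a_j\quad(j<N),\qquad\tr_R(y)=0. \]
Thus $\tr_R^{N-1}(a_N)=[N]^{-1}1_1$. For parallel edges $e,e'$ starting at $a$, this reads
\begin{equation}\label{eq:nondeg}
\frac{\nu_{s(e)}}{\nu_{t(e)}}\sum_rB'(e'r)B(er)=\frac{\delta_{e,e'}}{[N]}.
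\end{equation}
Taking $e=e'$, we find $r$ with $B(er)\neq0$, and then $B_{t(e)}\neq0$ by (RI). As $\Gamma$ is strongly connected, $B_a\neq0$ for every $a$. This defines $B'$ with $BB'=a_N$, and (N) and (BA) follow. Combining \eqref{eq:nondeg} with (RI) gives (Z).

It remains to prove (M). The element $y$ absorbs $1_1\otimes a_N=1_1\otimes BB'$ on both sides. So it acts as $z\otimes a_N$ for some $z\in\End(X)$. Since $\tr_R^N(a_N)=1_0$, we get $z=\tr_R^N(y)=0$. Hence $(B'\otimes1_1)\,y\,(B\otimes1_1)=0$, which is (M).
\end{proof}

In the examples of \cite[Section 6]{CE}, the solution space for $B$ is found to be one-dimensional, and a single $U$ often serves for several values of $\omega$. Both observations have a general explanation.

\begin{cor}
Let $(U,B,B')$ be a complete algebraic cell system on a strongly connected graph, with parameter $\omega$. Let $\zeta^N=1$. Then $U$ extends to a complete system with parameter $\zeta\omega$ if and only if $\zeta^n=1$ for the length $n$ of every closed path. The extension is unique up to rescaling $(B,B')$ to $(cB,c^{-1}B')$ with $c\in\kk^\times$. In particular, $U$ and $\omega$ determine the module category.
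\end{cor}
\begin{proof}
The factorisations of $a_N$ through $\one$ are obtained by replacing $B_a$ and $B_a'$ with $c_aB_a$ and $c_a^{-1}B_a'$, for scalars $c_a\in\kk^\times$. This preserves every relation except (Z), whose left hand side is multiplied by $c_{t(e)}/c_{s(e)}$. So we need $c_{t(e)}=\zeta c_{s(e)}$ for every edge $e$. Such scalars exist exactly under the stated condition, and they are unique up to a common factor $c$. Multiplying every edge by an $N$-th root of $c$ shows that this factor does not change the equivalence class.
\end{proof}

\subsection{An Incomplete Cell System}
We finish by showing that the additional equations cannot be dropped from Theorem~\ref{thm:all}, and that the norm condition cannot be dropped from Theorem~\ref{thm:main}.

\begin{ex}\label{ex:fail}
Let $\kk=\mathbb C$, and let $N$, $q$ and $\omega$ be arbitrary. Choose $q'$ with $[N]_{q'}=\eps^{-1}$ and $[N]_{q'}!\neq0$. If $\eps=1$, take $q'=e^{\pi i/(N+1)}$. If $\eps=-1$, then $N$ is even, and we take $q'=-e^{\pi i/(N+1)}$. Otherwise $\eps$ is not real, so any solution $q'$ of $[N]_{q'}=\eps^{-1}$ lies off the unit circle and will do.

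Let $W$ be the vector representation at $q'$. Let $\Gamma$ have one vertex and $N^2$ loops, and identify $X$ with the vector space $V\otimes W$. Using the untwisted standard tensors, and reordering the tensor factors, put
\[ U=U_V\otimes\mathrm{id}_{W\otimes W},\qquad B=B_V\otimes B_W,\qquad B'=B_V'\otimes B_W'. \]
Since $B_W'B_W=1$, the relations (Hecke), (R3), (BA), (N) and (M) are inherited from $V$. By Lemma~\ref{lem:std}, the left hand side of (Z) is $([N]_q[N]_{q'})^{-1}=\eps/[N]_q$. So this is an algebraic cell system. However, $a_N$ has rank $N^N$ while $BB'$ has rank one. The system is not complete, and does not come from a module category.
\end{ex}

\end{document}
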